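\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\rm Tr}}
\begin{document}

\title{Exact limits on spin wave thermodynamics and the soft excitations of
Pr$_{0.7}$Ca$_{0.3}$MnO$_{3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive exact limits on the thermodynamics of a quantum Heisenberg
ferromagnet and apply them to Pr$_{0.7}$Ca$_{0.3}$MnO$_{3}$, in which very soft
spin waves were inferred from free-magnon fits. We prove that for
$g\mu_BH>k_BT$ the free energy lies between that of a Fermi gas and that of a
Bose gas of slightly enhanced fugacity, both built on the one-magnon spectrum.
This holds at every temperature, for any lattice, spins and ferromagnetic
couplings, and there is a similar bound on the magnetization. At 9 T and 5.5 K,
magnon interactions cannot change the thermal free energy by more than 15\%.
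The published specific heat fit then confines the effective one-magnon stiffness
to 26--32 meV-\AA$^2$. It also requires modes, beyond the branch seen by
neutrons, within 3.2 meV of the Zeeman gap.
\end{abstract}

\maketitle

The perovskite manganites have ferromagnetic metallic states whose spin wave
stiffness $D$ varies little from one compound to another. The thermodynamics of
Pr$_{0.7}$Ca$_{0.3}$MnO$_{3}$ (PCMO), which is made ferromagnetic and metallic
by a magnetic field \cite{tomi}, is a striking exception. Roy \textit{et al.}
\cite{roy1,roy2} obtained $D=25$--28 meV-\AA$^2$ from its specific heat and
magnetization, and proposed that the soft modes are spin waves of the ordered Pr
moments \cite{cox}. Neutron scattering in the same phase gives
$D=140\pm5$ meV-\AA$^2$ at 40 K \cite{fern}, and work on related compounds has
pointed instead to Pr crystal field levels \cite{wahl,hemb}. The thermodynamic
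values assume noninteracting magnons on a perfect lattice. This assumption needs
justification in PCMO, where the Pr sublattice is 30\% diluted, the Pr moment
appears only below 60 K, and the fitted $D$ falls from 28 to 22 meV-\AA$^2$
between 5.5 and 12 K \cite{roy2}.

Existing theory does not supply an error bar for such fits. Dyson's expansion
\cite{dyson} is asymptotic and assumes a perfect crystal. Conlon and Solovej
\cite{cs90} justified free magnons in a limit of large spin and high field.
They \cite{cs91} and T\'oth \cite{toth} also bounded the free energy for spin 1/2
from one side. At fixed spin, the free-magnon free energy has been proved in three
dimensions \cite{cgs} and recently in two, uniformly in the field \cite{klip},
and a recent preprint proves Bloch's law for the magnetization \cite{oai}. These
fixed-spin theorems concern the limit $T\to0$ on translation invariant lattices,
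and they give no numerical accuracy at the temperature of an experiment.

We have obtained two-sided bounds which involve no limit and no unknown constant.
We find that, in a sufficiently strong field, the one-magnon spectrum fixes the
free energy and the magnetization loss of any Heisenberg ferromagnet up to a
relative error which depends only on $g\mu_BH/k_BT$. For PCMO this turns the
fitted stiffness into an interval which allows for all magnon interactions and
for arbitrary exchange disorder. We report no new measurements, and all numbers
for PCMO are derived from published fit parameters.

We consider any finite collection of spins $S_i$, which may include both Mn and
Pr, with the Hamiltonian
\begin{equation}
\mathcal H=\sum_{i<j}J_{ij}\,(S_iS_j-\mathbf S_i\cdot\mathbf S_j)
+\sum_i(b_i+g\mu_BH)(S_i-S_i^z),
\label{ham}
\end{equation}
where $J_{ij}\ge0$ and $b_i\ge0$ are otherwise arbitrary. The $b_i$ can represent
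local fields, or the extra Zeeman energy of ions whose $g$ factor exceeds $g$.
The saturated state has zero energy, and the magnon number
$N=\sum_i(S_i-S_i^z)$ is conserved. The states with $N=1$ have energies
$\epsilon_\nu+g\mu_BH$, where the $\epsilon_\nu\ge0$ are the eigenvalues of
\begin{equation}
L_{ij}=\delta_{ij}\Big(b_i+\sum_kJ_{ik}S_k\Big)-J_{ij}\sqrt{S_iS_j},
\qquad J_{ii}=0 .
\end{equation}
These are the energies probed by neutron scattering at $T=0$. With
$\beta=1/k_BT$ we define
\begin{equation}
z=e^{-\beta g\mu_BH},\qquad Z_1=\sum_\nu e^{-\beta\epsilon_\nu},\qquad
\Phi=\ln Z=\ln\Tr e^{-\beta\mathcal H}.
\end{equation}
The thermal free energy is $-k_BT\Phi$. For $H>0$ it is given by the magnetic
specific heat through
\begin{equation}
k_B\Phi(T,H)=\int_0^TC_{mag}(T',H)\Big(\frac1{T'}-\frac1T\Big)dT',
\label{cal}
\end{equation}
and the thermal loss of moment is $g\mu_B\langle N\rangle$ when all $g$ factors
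are equal. The fits of Ref.~\cite{roy1} replace $\Phi$ by
$\Phi_{sw}=-\sum_\nu\ln(1-ze^{-\beta\epsilon_\nu})$ with $\epsilon=Dq^2$.

Our main result is the following. Let $z<1/e$, and let $\tau=z+z^2+\cdots$ be the
solution of $\tau=ze^{\tau}$ with $\tau<1$. Then for every Hamiltonian
(\ref{ham}) and every temperature,
\begin{equation}
\sum_\nu\ln\big(1+ze^{-\beta\epsilon_\nu}\big)\;\le\;\Phi\;\le\;
-\sum_\nu\ln\big(1-\tau e^{-\beta\epsilon_\nu}\big).
\label{main}
\end{equation}
If all $b_i$ vanish and $z<1/3$, then also
\begin{equation}
\frac{zZ_1}{1+z}\;\le\;\langle N\rangle\;\le\;\frac{zZ_1}{1-3z}.
\label{mag}
\end{equation}
Both lower bounds hold for all $H\ge0$. They are close relatives of the estimates
of Refs.~\cite{cs91,toth}. The upper bounds, which are what exclude a large
contribution from magnon attraction and bound states, are to our knowledge new.
Since the inequalities do not involve the size of the system, they also hold per
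formula unit in the bulk.

It is enough to prove these statements for spin 1/2. In the standard way, we
write $\mathbf S_i$ as a sum of $2S_i$ spins 1/2 and add a term $\Lambda(1-P)$ for
each pair of them, where $P$ exchanges the two spins. The added terms commute with
$\mathcal H$, and they vanish exactly on the states in which every site has its
full spin. As $\Lambda\to\infty$, all other states, including the extra one-magnon
states, drop out of every trace. We may therefore take
\begin{equation}
\mathcal H=\mathcal H_0+g\mu_BHN,\qquad
\mathcal H_0=\sum_{i<j}c_{ij}(1-P_{ij})+\sum_ib_in_i,\qquad c_{ij}\ge0,
\end{equation}
where $n_i=0,1$ counts the magnons on site $i$. We label basis states by the set
$A$ of reversed spins, and we write $W=e^{-\beta\mathcal H_0}$, so that
$Z=\sum_Az^{|A|}W_{AA}$. The one-magnon block $p$ of $W$ is symmetric and has
eigenvalues $e^{-\beta\epsilon_\nu}$.

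By the Trotter formula, $W$ is a limit of products of site factors $e^{-sb_in_i}$
and bond factors
\begin{equation}
e^{-sc_{ij}(1-P_{ij})}=(1-u)+uP_{ij},\qquad
u=\tfrac12\big(1-e^{-2sc_{ij}}\big)\in[0,\tfrac12).
\label{bond}
\end{equation}
All of these factors have nonnegative entries and row sums at most 1, so the same
is true of $W$ and $p$.

We begin with the upper bound in equation (\ref{main}). For numbers $x_i\ge0$,
let $F_x$ be the vector with components $F_x(A)=\prod_{i\in A}x_i$. Then,
component by component,
\begin{equation}
WF_x\le F_{px}.
\label{lig}
\end{equation}
This is a form of Liggett's comparison between exclusion and independent random
walks \cite{ligg}, and it can be checked one factor at a time. A site factor gives
equality. So does a bond factor, unless $A$ contains both $i$ and $j$. In that
case the required inequality is
\[
x_ix_j\le[(1-u)x_i+ux_j][(1-u)x_j+ux_i]=x_ix_j+u(1-u)(x_i-x_j)^2 .
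\]
Because the factors have nonnegative entries, the inequalities can be chained,
which proves (\ref{lig}).

We now choose $x_i=1$ on $A$ and $x_i=0$ elsewhere. Since $W$ conserves the magnon
number, the $A$ component of the left side of (\ref{lig}) is just $W_{AA}$, and
\begin{equation}
W_{AA}\le\prod_{i\in A}\sum_{j\in A}p_{ij}
=\sum_{f:A\to A}\ \prod_{i\in A}p_{i,f(i)} .
\end{equation}
The sum runs over all maps of $A$ into itself, whereas only permutations would
appear for free bosons. We list the $k$ sites of $A$ in all $k!$ orders and then
drop the requirement that they be distinct, which only adds nonnegative terms:
\begin{equation}
Z\le\sum_{k\ge0}\frac{z^k}{k!}\sum_{f}\ \sum_{i_1,\dots,i_k}\
\prod_{a=1}^kp_{i_a,i_{f(a)}} .
\label{maps}
\end{equation}
Here $f$ runs over the maps of $\{1,\dots,k\}$ into itself. If a label $a$ is not
in the image of $f$, then $i_a$ occurs in only one factor. The sum over $i_a$ is
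at most 1, and the label can be deleted. Repeating this step leaves only the
cycles of $f$, and a cycle of length $n$ contributes $\Tr p^n$.

The remaining count is classical \cite{flaj}. A map is a set of cycles with a
rooted tree attached at each point of each cycle. The exponential generating
function of rooted labeled trees is $\sum_{m\ge1}m^{m-1}z^m/m!=\tau$, which
converges for $z<1/e$. Cycles of $n$ trees have generating function $\tau^n/n$,
and forming sets of cycles exponentiates the sum over $n$. Equation (\ref{maps})
thus gives
\begin{equation}
Z\le\exp\Big(\sum_{n\ge1}\frac{\tau^n}{n}\Tr p^n\Big)=\frac1{\det(1-\tau p)},
\end{equation}
which is the upper bound in (\ref{main}).

For the lower bound we compare $W$ with the matrix of minors of $p$, which is the
propagator of free fermions (see also Ref.~\cite{bach}). For the bond factor
(\ref{bond}), the diagonal minor belonging to $A$ is $1$, $1-u$ or $1-2u$ when $A$
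contains none, one or both of $i$ and $j$. The nonzero off-diagonal minors are
$\pm u$. The corresponding entries of the bond factor itself are $1$, $1-u$, $1$
and $u$. For a site factor the two matrices coincide. Matrices of minors multiply
by the Cauchy--Binet formula, so every minor of $p$ is at most the corresponding
entry of $W$ in modulus. Summing the principal minors with weight $z^{|A|}$ gives
$\det(1+zp)\le Z$, which completes the proof of (\ref{main}).

We turn to the magnetization and set $b_i=0$. Then $W_{BB'}$ is the probability
that the symmetric exclusion process moves the set $B$ to $B'$ in time $\beta$.
Andjel \cite{andj} proved that, for this process started from a fixed
configuration, the probability that two disjoint sets are both fully occupied is
at most the product of the two separate probabilities. We apply this to $\{i\}$
and $C=B\setminus\{i\}$, where $i\in B$. Let $a_i^\dagger$ reverse spin $i$, and
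let $R=\sum_ja_j^\dagger$. Site $i$ is occupied with probability
$\sum_{l\in B}p_{il}$, and $C$ is occupied with probability
$\langle B|WR|C\rangle$. Hence
\begin{equation}
W_{BB}\le\langle C|\,w_ia_iWR\,|C\rangle,\qquad
w_i=p_{ii}+\sum_{l\ne i}p_{il}n_l .
\end{equation}
Rotational invariance gives $WR=RW$. Multiplying by $z^{|B|}$ and summing over $B$
and $i\in B$, we obtain $\langle N\rangle\le z\langle XR\rangle$, where
$X=\sum_iw_ia_i$.

Since $z^NR=zRz^N$, cyclicity of the trace gives
$\langle RX\rangle=z\langle XR\rangle$, and therefore
$(1-z)\langle XR\rangle=\langle[X,R]\rangle$. The commutator is
\begin{equation}
[X,R]=\sum_iw_i(1-2n_i)+\sum_{i\ne l}p_{il}\,a_l^\dagger a_i\;\le\;(Z_1+N)+N .
\end{equation}
Here we used $w_i\ge0$, the row sums of $p$, and
$a_l^\dagger a_i+a_i^\dagger a_l\le n_i+n_l$. It follows that
$(1-z)\langle N\rangle\le z(Z_1+2\langle N\rangle)$, which is the upper bound in
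(\ref{mag}).

The lower bound in (\ref{mag}) follows from T\'oth's representation \cite{toth}.
By (\ref{bond}), $W$ is the average of a random permutation $\pi$ of the sites, so
$Z$ is the average of $\sum_{A:\pi A=A}z^{|A|}$. Given $\pi$, each cycle of length
$m$ belongs to $A$ independently, with probability $r_m=z^m/(1+z^m)$. It
contributes $mr_m$ to the conditional mean of $N$, and
$m^2r_m(1-r_m)\ge mr_m/(1+z)$ to the conditional variance. The full variance is at
least the average conditional variance, so
\[
z\,\frac{\partial\langle N\rangle}{\partial z}={\rm Var}\,N\ge
\frac{\langle N\rangle}{1+z}\qquad(0<z\le1).
\]
Thus $(1+z)\langle N\rangle/z$ is nondecreasing in $z$. Its limit as $z\to0$ is
$Z_1$, which proves the bound.

Two consequences of equation (\ref{main}) require no knowledge of the dispersion.
For $0\le y\le1$ we have $\ln(1+zy)\ge y\ln(1+z)$ by concavity, and
$-\ln(1-\tau y)\le-y\ln(1-\tau)$ by convexity. Therefore
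\begin{equation}
\frac{\Phi}{-\ln(1-\tau)}\;\le\;Z_1\;\le\;\frac{\Phi}{\ln(1+z)},
\label{inv}
\end{equation}
so that a calorimetric measurement brackets the one-magnon partition function.
Furthermore, $-\ln(1-zy)\le-y\ln(1-z)$, and the ratio $\ln(1-\tau y)/\ln(1-zy)$
increases with $y$ because the ratio of the two derivatives does. Hence
\begin{equation}
\frac{\ln(1+z)}{-\ln(1-z)}\;\le\;\frac{\Phi}{\Phi_{sw}}\;\le\;
\frac{\ln(1-\tau)}{\ln(1-z)} .
\label{ratio}
\end{equation}
Both limits are $1+O(z)$. For $g=2$ and $H=9$ T, we have $z=0.1110$ and
$\tau=0.1259$ at 5.5 K, and the limits are 0.89 and 1.15 (rounded outward). At
2 K they are within 0.3\% of unity. These figures apply however weak, dilute or
irregular the exchange may be.

The form of the bounds can be checked on solvable cases. First, uncoupled spins
1/2 attain both lower bounds exactly. Second, $\tau$ cannot be replaced by $z$ in
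(\ref{main}). For four spins 1/2 with equal couplings $c$, the coefficient of
$z^2$ in $Z$ is $1+3e^{-4\beta c}+2e^{-6\beta c}$, while free bosons give
$1+3e^{-4\beta c}+6e^{-8\beta c}$. The first is larger when $e^{2\beta c}>3$.
Third, some condition on the field is unavoidable. A single spin $S$ at $H=0$ has
$Z_1=1$ and $\Phi=\ln(2S+1)$, so no universal multiple of $Z_1$ bounds $\Phi$ in
zero field. We do not claim that the thresholds $1/e$ and $1/3$ are optimal.

We now apply these results to PCMO, with $g=2$ and all quantities taken per
formula unit of volume $v=(3.87\ \text{\AA})^3$. We define an effective one-magnon
stiffness $D_1$ by $Z_1=v(k_BT/4\pi D_1)^{3/2}$. It is the ordinary stiffness when
there is a single quadratic branch, and it remains meaningful with disorder or
several branches. In place of the raw data we use the curve fitted to $C(H)$ at
5.5 K in Ref.~\cite{roy1}, with $D=28.0\pm0.3$ meV-\AA$^2$, and we take it to
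describe $C_{mag}$ at 9 T and lower temperatures. Equation (\ref{cal}) then gives
\begin{equation}
\Phi=v\Big(\frac{k_BT}{4\pi D}\Big)^{3/2}\sum_{n\ge1}\frac{z^n}{n^{5/2}}
=3.25\times10^{-4}
\end{equation}
at 5.5 K and 9 T. With $-\ln(1-\tau)=0.1345$ and $\ln(1+z)=0.1053$, equation
(\ref{inv}) yields
\begin{equation}
2.4\times10^{-3}\le Z_1\le3.1\times10^{-3},\qquad
26\le D_1\le32\ \text{meV-\AA}^2 .
\label{result}
\end{equation}

The upper limit on $D_1$ is the important one, and it depends only weakly on how
the data are read. The integrand in (\ref{cal}) is nonnegative, so unmeasured
temperatures may simply be omitted. Discarding everything below 3 K lowers $\Phi$
by 22\% and raises the limit to about 37 meV-\AA$^2$. Alternatively, a
demagnetizing field of 0.5 T would raise it to about 35 meV-\AA$^2$.
Reference~\cite{roy1} also describes $C_{mag}$ at 9 T by a pure $T^{3/2}$ law,
whose coefficient we read as 35\% of the zero-field one. Below 5.5 K that curve
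lies above the one we used, and it would only lower the limit. We make no use of
the magnetization data at 7 T. In the range $T<8.5$ K where the upper bound in
(\ref{mag}) applies, the fitted loss of moment is smaller than the 0.3\% anomaly
reported at the lowest temperatures.

We now discuss what equation (\ref{result}) implies for the origin of the soft
excitations. A quadratic branch with the neutron stiffness of 140 meV-\AA$^2$
contributes only $2.6\times10^{-4}$ to $Z_1$, less than one ninth of the required
amount. Within the model (\ref{ham}), no magnon interaction or many-magnon bound
state can make up the difference, and the missing weight must be present in the
one-magnon spectrum itself. There are at most 1.7 such modes per formula unit, one
for each magnetic ion. If all the modes outside the neutron branch had
$\epsilon\ge\epsilon_*$, we would need
$1.7\,e^{-\beta\epsilon_*}\ge2.1\times10^{-3}$, so that $\epsilon_*\le3.2$ meV.
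Further modes must therefore exist within this distance of the Zeeman gap. The
spin wave measurements of Ref.~\cite{fern} were made at 40 K and at small wave
vectors, and they do not settle whether such modes are present.

One might object that Pr$^{3+}$ is a non-Kramers ion, whose crystal field violates
the conservation of $N$. The bound still identifies the source of the signal in a
simple model of this kind. We represent each Pr ion by a split doublet with Pauli
matrices $\sigma_a$, and take
\begin{equation}
\mathcal H_{tot}=\mathcal H_{Mn}-\sum_{a<a'}I_{aa'}\sigma_a^z\sigma_{a'}^z
-\sum_a\Delta_a\sigma_a^x-\sum_a\phi_a\sigma_a^z,\qquad
\phi_a=\mu_aH+\sum_iK_{ai}S_i^z .
\end{equation}
Here $\mathcal H_{Mn}$ has the form (\ref{ham}), the splittings $\Delta_a$ are
arbitrary, and $I_{aa'},K_{ai},\mu_a\ge0$. Let $Z_{Pr}$ be the partition function
of the Pr ions in the static fields $\bar\phi_a$ obtained by setting $S_i^z=S_i$.
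We claim that
\begin{equation}
Z_{Pr}\le Z_{tot}\le Z_{Mn}Z_{Pr}.
\label{fact}
\end{equation}

The left inequality is the contribution of the invariant sector in which the Mn
spins are saturated. For the right one we use a positivity argument of the
Ginibre type \cite{gini}. The Trotter formula writes $Z_{tot}$ as a sum over
histories of the $S_i^z$, with nonnegative weights adding up to $Z_{Mn}$. Each
history multiplies a Pr trace in time dependent fields obeying
$|\phi_a|\le\bar\phi_a$. In the $\sigma^x$ basis, the factors containing $I$ and
$\Delta$ have nonnegative entries. The entries of
$e^{s\phi\sigma^z}=\cosh s\phi+\sigma^z\sinh s\phi$ are bounded in modulus by
their values at $\bar\phi$. Each Pr trace is therefore at most the static one,
which proves (\ref{fact}).

For $H>0$ we have $Z_{Mn}\to1$ as $T\to0$, so (\ref{fact}) shows that the full
system and the static Pr system have the same ground state energy. Measuring
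energies from it, we obtain $\Phi_{Pr}\le\Phi_{tot}\le\Phi_{Pr}+\Phi_{Mn}$. If
$\mathcal H_{Mn}$ is assigned the neutron stiffness, equation (\ref{inv}) gives
$\Phi_{Mn}\le3.5\times10^{-5}$. At least 89\% of the thermal free energy at 9 T
and 5.5 K then belongs to the Pr ions in a static exchange field, whatever their
splittings and whatever the strength of their ferromagnetic coupling.

The inequalities (\ref{main}), (\ref{mag}) and (\ref{fact}) are exact, while the
numbers for PCMO inherit the published fit and its neglect of electronic and
nuclear terms. Our upper bounds do not reach zero field, and they constrain the
specific heat through the integral (\ref{cal}) and not point by point. The models
omit dipolar forces, charge fluctuations, antiferromagnetic bonds and transverse
exchange between Mn and split Pr doublets. Within these limits, the large magnetic
specific heat of PCMO requires low lying excitations beyond the known Mn branch,
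as proposed in Ref.~\cite{roy1}, and this conclusion no longer rests on the
free-magnon approximation. The bounds do not decide whether those excitations
propagate or are local Pr levels. That question could be answered by neutron
scattering at a few kelvin, over the whole Brillouin zone, in the first few meV
above the Zeeman gap.

\end{document}
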